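\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{{\cal S}}
\newcommand{\J}{{\cal J}}
\newcommand{\Sg}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\sloppy
\title{Holomorphic Functions and Curves\\ on the Space of World-Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,g)$ be an oriented pseudo-Riemannian manifold of dimension $n\geq 3$, and let $\cS$ be the space of world-sheets in $M$ with a given boundary. LeBrun \cite{leb} proved that $\cS$ is formally K\"ahler and that, for real-analytic $g$, it has many local holomorphic functions but no holomorphic charts. We remove analyticity from the second statement: for every smooth $g$, a generic tangent vector at any point of $\cS$ is tangent to no holomorphic curve, and for $n\geq 4$ a generic point lies on no immersed holomorphic curve. Analyticity cannot be removed from the first statement. For generic smooth $g$, the space of closed world-sheets has no non-constant holomorphic functions or curves, even locally. Nevertheless, some non-analytic metrics do have a weakly integrable $\cS$.
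\end{abstract}

\section{Introduction}

Rotating normal vectors through a right angle defines an almost-complex structure $\J$ on the space $\cS$ of codimension-2 submanifolds of $(M^n,g)$ with definite normal bundle and fixed boundary. Brylinski \cite{bryl}, for knots, and LeBrun \cite{leb}, in general, showed that $\J$ is formally integrable and that the $L^2$ metric is K\"ahler. This holds for any smooth $g$. For {\em real-analytic} $g$, LeBrun proved two further results, extending Lempert's work on knots \cite{lemp}. First, $\cS$ is weakly integrable, meaning that local holomorphic functions detect every tangent vector. Second, $\cS$ has no holomorphic atlas, because at a generic point a generic complex $(n-1)$-plane is tangent to no complex submanifold. The purpose of this note is to decide whether these two results need analyticity.

The second does not, and it holds with curves in place of $(n-1)$-folds. For every smooth metric, and at every point of $\cS$, the vectors tangent to holomorphic discs form a meagre set. If $n\geq 4$, a generic point of $\cS$ lies on no immersed holomorphic disc at all (Theorem \ref{curves}); this fails for $n=3$.

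The first result breaks down completely. For a generic smooth metric, of any signature, a holomorphic function on an open subset of $\cS$ locally depends only on the jet of the world-sheet along its boundary. In particular, it is locally constant when the boundary is empty (Theorem \ref{nofun}). Every holomorphic disc is constant as well (Theorem \ref{nocurve}). Moreover, no sub-exponential decay of the Fourier coefficients of $g$ can replace analyticity (Theorem \ref{sharp}). One might therefore guess that weak integrability is equivalent to analyticity of the conformal structure. This too is false, as we show by examples of signatures $(2,1)$ and $(2,2)$ (Theorem \ref{examples}). We do not decide whether the equivalence holds in the other signatures, such as the Riemannian one.

The closest precedent is LeBrun's theorem \cite{leb84} that the twistor CR manifold of a Riemannian 3-manifold is locally imbeddable only if it is real-analytic. This obstructs the known construction of holomorphic functions on $\cS$, but does not control arbitrary functions, which may depend non-locally on high derivatives of the world-sheet. Wang \cite{wang} treated integrability for knots in $\R^3$ as a Frobenius problem, Fiorenza and L\^e \cite{fl} extended formal integrability to all parallel vector cross products, and D\'eev and Rogov \cite{dr} have recently studied compact holomorphic families of knots. Patyi \cite{pat} showed that the Newlander--Nirenberg theorem also fails for Banach manifolds.

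Our methods descend from the theory of Lewy's equation \cite{lewy}. The concentrated approximate solutions are H\"ormander's \cite{hor}. The idea of destroying all solutions by small perturbations is due to Nirenberg \cite{nir} and to Jacobowitz and Treves \cite{jt}. The use of first integrals of a complex Hamiltonian to study a non-linear equation follows Hanges and Treves \cite{ht}. For the link between semiconformal maps and CR geometry, see \cite{be}.

\section{Families of World-Sheets}

Let $M$ be an oriented manifold of dimension $n=m+2\geq 3$, and $g$ a smooth pseudo-Riemannian metric. We write $\la\,,\ra$ for the complex-bilinear extension of $g^{-1}$. The metrics of a given signature form a Baire space in the $C^\infty$ compact-open topology, and {\em generic} always means outside a meagre set. On any Euclidean space, $\chi$ denotes a smooth function with values in $[0,1]$, equal to 1 on the unit ball and supported in the open ball of radius 2.

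As in \cite{leb}, a {\em world-sheet} is a compact oriented $m$-dimensional submanifold-with-boundary $\Sg\subset M$ whose conormal bundle is definite. Those with a given boundary $B$, possibly empty, form a Fr\'echet manifold $\cS=\cS_{M,B}$. Its tangent vectors are normal fields vanishing on $B$, and $\J$ is induced by the rotation $J$ of the normal planes.

\begin{defn}
A function $f$ on an open subset of $\cS$ is {\em holomorphic} if it is $C^1$ (so that $df$ is continuous on the tangent bundle) and $df\circ\J=i\,df$. An open subset of $\cS$ is {\em weakly integrable} if for each of its non-zero tangent vectors $v$ there is a local holomorphic function with $df(v)\neq0$. A {\em holomorphic disc} is a smooth map from a disc in $\C$ to $\cS$ with complex-linear derivative.
\end{defn}

Take coordinates $(s,w)\in\R^m\times\C$ in which a piece of a world-sheet is a graph $w=u(s)$, with $w$ giving the normal orientation. There is a unique $\mu$ with $|\mu|<1$ for which the conormal covector
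$$\theta=(dw-du)+\mu\,(d\bar w-d\bar u)$$
is null. It is a smooth function of the first derivatives of $u$ and the coefficients of $g$ at $(s,u)$, and $\theta\circ J=i\theta$. Thus $f$ is holomorphic with respect to variations of this piece exactly when
$$df_u(\dot u)=\lambda_u(\dot u+\mu\bar{\dot u})$$
with $\lambda_u$ complex-linear. For a family of graphs $u(\zeta,s)$, $\zeta\in\C$, we apply $\theta$ to the $\bar\zeta$-derivative of the family and call the result the {\em defect}:
$$E(u)=\p_{\bar\zeta}u+\mu\,\p_{\bar\zeta}\bar u .$$
The family is holomorphic exactly when $E(u)=0$. For any family and any holomorphic $f$,
\begin{equation}\label{chain}
\p_{\bar\zeta}(f\circ u)=\lambda_u(E(u)).
\end{equation}
We write $\p_j=\p/\p s^j$, and $\|\cdot\|_k$ for the $C^k$ norm in $s$ alone.

\begin{defn}
A complex function $\zeta$ on an open subset of $M$ is {\em semiconformal} if $\la d\zeta,d\zeta\ra=0$ and $c:=\la d\zeta,d\bar\zeta\ra$ vanishes nowhere. We then set
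$$L=c^{-1}\operatorname{grad}\zeta,\qquad \Theta=\tfrac1{2i}[L,\bar L].$$
\end{defn}

Since $L\zeta=0$ and $L\bar\zeta=1$, the real vector field $\Theta$ is tangent to the level sets of $\zeta$. Suppose a holomorphic disc has velocity $v$ at $\Sg$, and that $v(x)\neq0$. Its sheets then foliate a neighborhood of $x$, and the parameter of the disc becomes a semiconformal function there. Along $\Sg$, its differential is the conormal field $p_v$ determined by $p_v(v)=1$ and $p_v(Jv)=i$.

For a nowhere-zero null conormal field $p$ on $\Sg$, define a 1-form on $\Sg$ by
$$\omega_p(Y)=\im\frac{\la\nabla_Yp,\bar p\ra}{\la p,\bar p\ra}.$$
Then $\omega_{\phi p}=\omega_p+d\arg\phi$, and $d\omega_p$ is, up to sign, the curvature of the normal bundle.

\begin{lem}\label{basic}
Let $\zeta$ be semiconformal.
\begin{itemize}
\item[(a)] On each level set, $\Theta$ is the metric dual of $-c^{-1}\omega_{d\zeta}$.
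\item[(b)] If $Lz$ and its differential vanish at a point, then $L\bar L(\im z)=\Theta z$ there.
\item[(c)] Use $\zeta$ as the coordinate $w$. Then, on compact sets and for $W(\zeta,s)$ small in $C^{k+1}$,
$$\|E(\zeta+W)-LW\|_k\leq C\|W\|_{C^{k+1}}^2 .$$
The constant is uniform over $C^{k+2}$-nearby metrics for which $\zeta$ is semiconformal.
\end{itemize}
\end{lem}
\begin{proof}
Let $X=\operatorname{grad}\zeta$, and let $Y$ be a real vector tangent to a level set. By the symmetry of the Hessian,
$$c^2g([L,\bar L],Y)=g([X,\bar X],Y)=g(\nabla_Y\bar X,X)-g(\nabla_YX,\bar X)=-2ic\,\omega_{d\zeta}(Y),$$
which is (a). Part (b) follows from $L\bar L(z-\bar z)=[L,\bar L]z+\bar L(Lz)-L(\overline{Lz})$. For (c), write $L=\p_{\bar\zeta}+\sum a^j\p_j$, where $ca^j=\la d\zeta,ds^j\ra$. The equation $\la\theta,\theta\ra=0$ gives $\mu=\sum a^j\p_ju+O(|du|^2)$. Now apply Taylor's formula to $E$.
\end{proof}

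\section{Weak Integrability}

\begin{thm}\label{nofun}
A generic metric on $M$ has the following property. For every $B$, every holomorphic function $f$ on an open subset of $\cS_{M,B}$ satisfies $df(v)=0$ whenever $v$ vanishes to infinite order along $B$. In particular, no non-empty open subset of $\cS_{M,B}$ is weakly integrable, and if $B=\emptyset$ then $f$ is locally constant.
\end{thm}

The proviso about $B$ is necessary, since the conormal line $[\theta]$ at a point of $B$ always depends holomorphically on $\Sg$, by \cite[Theorem 3.2]{leb}.

\begin{proof}
{\em Step 1: reduction to countably many conditions.} Fix a countable atlas of $M$. Enlarge it by all rational affine changes of coordinates, and then by all substitutions $w\mapsto w-P(s)$, where $P$ is a polynomial over $\mathbb Q[i]$. Fix also a countable dense set of test functions $v$ on $\{|s|<1\}$. Let $\cal E$ be the space of smooth complex functions supported in $\{|s|\leq8\}$, and let $U_k=\{u\in{\cal E}:\|u\|_k<1/k\}$.

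Given one of these charts, one of these $v$, and an integer $k\geq1$, let $G$ be the set of metrics satisfying two conditions.
\begin{itemize}
\item[(i)] The graphs over $\{|s|\leq8\}$ of the elements of $U_k$ lie in the chart and have definite conormal bundles, and $ds^1$ is nowhere null for the induced metric on the graph of $0$.
\item[(ii)] Some holomorphic function $f$ on $U_k$ satisfies
\begin{equation}\label{bounds}
|\lambda_u(\phi)|\leq k\|\phi\|_k,\qquad \re\lambda_u(v)\geq1\qquad(u\in U_k,\ \phi\in{\cal E}).
\end{equation}
\end{itemize}

Suppose the conclusion of the theorem fails for $g$. Fields supported in the interior of $\Sg$ are dense among those vanishing to infinite order along $B$. So for some $f$ and $\Sg$, the distribution $df_\Sg$ has an interior point in its support. Choose a chart in which this point has $|s|<1$, and in which a piece of $\Sg$ through it is a graph over $\{|s|\leq9\}$ with $ds^1$ non-null. Choose $v$ with $\re\lambda_\Sg(v)>1$. After a small perturbation of $\Sg$, the graph is that of a rational polynomial over $\{|s|\leq8\}$, and we subtract this polynomial from $w$. The continuity of $(u,\phi)\mapsto\lambda_u(\phi)$ now shows that $g\in G$ for some $k$. It therefore suffices to prove that each $G$ is nowhere dense.

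\medskip\noindent{\em Step 2: an inequality.} Let $u^0,u^1:\Delta\to U_k$ be smooth maps of a closed disc which agree on $\p\Delta$, and let $\sigma\geq0$ be a continuous function on $\Delta$. For a metric in $G$, Stokes' theorem and (\ref{chain}) give $\int_\Delta\lambda_{u^0}(E(u^0))=\int_\Delta\lambda_{u^1}(E(u^1))$. Hence, by (\ref{bounds}),
\begin{equation}\label{two}
\int_\Delta\sigma\leq k\int_\Delta\Big(\|E(u^0)\|_k+\|E(u^1)-\sigma v\|_k\Big).
\end{equation}
For fixed $u^0,u^1,\sigma$, the failure of (\ref{two}) is an open condition on the metric. So, given $g\in G$ and an open neighborhood $\cal O$ of $g$, we need only violate (\ref{two}) with one metric in $\cal O$.

\medskip\noindent{\em Step 3: the first disc.} Call a function {\em flat} if it vanishes to infinite order along $\zeta=0$. We seek $u^0\sim\sum_{d\geq1}u_d$, where $u_d$ is a homogeneous polynomial of degree $d$ in $\zeta,\bar\zeta$ with coefficients in $\cal E$. Let $\mu_0(s)$ be the value of $\mu$ for $u=0$, and define $u_1$ by
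$$u_1+\mu_0\bar u_1=\zeta\,\chi(s/4)\,e^{i\kappa s^1},$$
where $\kappa\in\R$ is chosen below. The part of $E(u^0)$ of degree $d-1$ is $\p_{\bar\zeta}(u_d+\mu_0\bar u_d)$ plus a polynomial, with coefficients in $\cal E$, determined by $u_1,\dots,u_{d-1}$. Since $|\mu_0|<1$, we can make these parts vanish in turn. Borel's lemma then gives a smooth $u^0$ with $E(u^0)$ flat.

For $|s|\leq4$ and small $\zeta$, the equation $w=u^0(\zeta,s)$ makes $(s,\zeta)$ into coordinates on $M$, in which $\la d\zeta,d\zeta\ra$ is flat. Multiply this component of $g^{-1}$, and its conjugate, by $1-\chi(s/2)\chi(\zeta/r)$. The change is flat and tends to zero in $C^\infty$ as $r\to0$. We may thus replace $g$ by a metric in $\cal O$ for which $E(u^0)$ is still flat, and $\zeta$ is semiconformal on $\{|s|\leq2,\ |\zeta|\leq r\}$.

Along $\zeta=0$ in this region we have $\theta=e^{i\kappa s^1}d\zeta$, so $\omega_{d\zeta}=\omega_\theta-\kappa\,ds^1$, while $c=\la\theta,\bar\theta\ra$ is independent of $\kappa$. As $ds^1$ is non-null, Lemma \ref{basic}(a) lets us choose $\kappa$ at the outset so that
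$$\ell(s):=\Theta s^1|_{\zeta=0}>0\qquad(|s|\leq2).$$

\medskip\noindent{\em Step 4: an approximate solution of $LW=0$.} The equation $LV=0$ can be solved in formal power series in $\zeta,\bar\zeta$, with the coefficients of $1,\zeta,\zeta^2,\dots$ prescribed freely as functions of $s$. By Borel's lemma there are smooth $V$ and $z$, with $LV$ and $Lz$ flat, such that
$$V|_{\zeta=0}=e^{-i\kappa s^1}v,\qquad z|_{\zeta=0}=s^1,$$
and $V$ vanishes for $s\notin\operatorname{supp}v$. In $z$, we successively take the coefficients of $\zeta$ and $\zeta^2$ to be the conjugates of those of $\bar\zeta$ and $\bar\zeta^2$. Lemma \ref{basic}(b) then gives
$$\im z=\ell(s)|\zeta|^2+O(|\zeta|^3).$$
For large $\tau$, put
$$\Delta=\{|\zeta|\leq2\tau^{-1/4}\},\qquad W=\chi(\tau^{1/4}\zeta)\,e^{i\tau z}\,V .$$
Then $\|W\|_{C^j}=O(\tau^j)$. Flat functions are $O(\tau^{-\infty})$ over $\Delta$, and so is $e^{i\tau z}$ where the cut-off is not locally constant. Hence $LW$ and $E(u^0)$ are $O(\tau^{-\infty})$ over $\Delta$, with all their derivatives.

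\medskip\noindent{\em Step 5: the new metric and the second disc.} Let
$$b=-i\tau^{-q}\,\chi(s)\,\chi(\tau^{1/2}\zeta)\,e^{-i\tau z}.$$
Since $\tau\im z$ is bounded on the support of $b$, we have $\|b\|_{C^j}=O(\tau^{j-q})$. Define $g_\tau$ by adding $cb$ to $\la d\zeta,ds^1\ra$, and $c\bar b$ to the conjugate component. Fix $q>k+2$ so large that $g_\tau\in\cal O$ for all large $\tau$.

The inner products among $d\zeta$ and $d\bar\zeta$ have not changed. So $E(u^0)$ is unchanged, and $\zeta$ remains semiconformal, with $L$ replaced by $L_\tau=L+b\,\p_1$. The two exponentials cancel in
$$b\,\p_1W=\tau^{-q}\chi(\tau^{1/2}\zeta)\,(\tau V\p_1z-i\p_1V)
=\tau^{1-q}\chi(\tau^{1/2}\zeta)\,\big(e^{-i\kappa s^1}v+o(1)\big).$$
Here and below, errors are measured in $\|\cdot\|_k$, uniformly on $\Delta$. Now set
$$\epsilon=\tau^{-q-2k-3},\qquad u^1(\zeta,s)=u^0(\zeta+\epsilon W,s),\qquad \sigma=\epsilon\tau^{1-q}\chi(\tau^{1/2}\zeta).$$
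For large $\tau$, both $u^0$ and $u^1$ map $\Delta$ into $U_k$. They agree for $\zeta\in\p\Delta$, and also for $s\notin\operatorname{supp}v$.

Over $\{|s|\leq1\}$, Lemma \ref{basic}(c) shows that the $g_\tau$-defect of the second family, computed in the coordinates $(s,\zeta)$, is $\epsilon L_\tau W+O(\epsilon^2\tau^{2k+2})$. To return to the coordinates $(s,w)$, we multiply by the ratio of the two normalizations of $\theta$. This ratio is a smooth function of $s$, $\zeta+\epsilon W$, $\epsilon\,\p_jW$ and the coefficients of $g_\tau$, so it equals $e^{i\kappa s^1}+o(1)$. Therefore
$$\|E(u^0)\|_k+\|E(u^1)-\sigma v\|_k=o(1)\,\sigma+O(\epsilon\tau^{-q-1}).$$
But $\int_\Delta\sigma$ is a fixed positive multiple of $\epsilon\tau^{-q}$. Thus (\ref{two}) fails for $g_\tau$ when $\tau$ is large.
\end{proof}

The same inequality shows that analyticity is the exact threshold of regularity. On $M=(\R/2\pi\mathbb Z)^m\times\C$, with any fixed choice of signs, consider the metrics
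$$g_\phi=|d\zeta|^2\pm(ds^1-\bar a\,d\zeta-a\,d\bar\zeta)^2\pm(ds^2)^2\pm\dots\pm(ds^m)^2,$$
where
$$a=-i\zeta+|\zeta|^2\phi(s^1),\qquad \phi(s)=\sum_{j\geq1}c_je^{-ijs}.$$
If the $c_j$ decay exponentially, then $g_\phi$ is real-analytic, and $\cS_{M,\emptyset}$ is weakly integrable by \cite[Corollary 3.4]{leb}.

\begin{thm}\label{sharp}
Let $\rho_j\geq1$ be any sequence with $\log\rho_j=o(j)$. There is a smooth $\phi$ with $\sum\rho_j|c_j|<\infty$ such that $\cS_{M,\emptyset}$ is not weakly integrable for $g_\phi$.
\end{thm}
\begin{proof}
We may assume $\rho_j\geq e^{\sqrt j}$, so that the Banach space with norm $\sum\rho_j|c_j|$ imbeds continuously in $C^\infty$. The function $\zeta$ is semiconformal for $g_\phi$, with $L_\phi=\p_{\bar\zeta}+a\,\p_1$. Suppose a holomorphic function near the torus $\zeta=0$ has non-zero derivative in the direction $v=1$. A multiple of it then satisfies (\ref{bounds}) for some $k$, with $\cal E$ now the space of all smooth functions on the torus. Apply (\ref{two}) to $u^0=\zeta$, $u^1=\zeta+\epsilon W$ and $\epsilon\sigma$, divide by $\epsilon$, and let $\epsilon\to0$. This gives
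\begin{equation}\label{linear}
\int\sigma\leq k\int\|L_\phi W-\sigma\|_k
\end{equation}
for all smooth $W(\zeta,s)$ and $\sigma(\zeta)\geq0$ compactly supported in $\{|\zeta|<1/k\}$. For each $k$ this is a closed condition on $\phi$. By Baire's theorem, it suffices to show that it fails arbitrarily near any trigonometric polynomial $\phi$ in our space.

Treating $\bar\zeta$ as an independent variable, solve $L_\phi z=0$, with $z=s^1$ on $\bar\zeta=0$, by the Cauchy--Kovalevskaya theorem. Then $z=s^1+i|\zeta|^2+R$ for small $\zeta$, where $R$ is periodic in $s^1$ and $\|R\|_{k+1}=O(|\zeta|^3)$. Fix a small $r>0$, let $\beta_j=1/(j\rho_j)$, and put
$$\phi_j=\phi-i\beta_je^{-ijs},\qquad W=\chi(\zeta/r)e^{ijz},\qquad\sigma=j\beta_j\,\chi(\zeta/r)\,|\zeta|^2e^{-j|\zeta|^2}.$$
Then $\phi_j\to\phi$, and $L_{\phi_j}W=L_\phi W+\sigma e^{ijR}(1+\p_1R)$. We have $\|L_\phi W\|_k=O(e^{-jr^2/2})$ and
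$$\|e^{ijR}(1+\p_1R)-1\|_k\leq Cj|\zeta|^3e^{Cj|\zeta|^3}\leq Cj|\zeta|^3e^{j|\zeta|^2/2}\qquad(|\zeta|\leq2r).$$
So, for $\phi_j$, the right side of (\ref{linear}) is $O(\beta_jj^{-3/2}+e^{-jr^2/2})$, whereas the left side is asymptotic to $\pi\beta_j/j$. Since $\log\rho_j=o(j)$, the inequality fails for large $j$.
\end{proof}

An individual metric can nonetheless be weakly integrable without being analytic. Let $N$ be the twistor space of \cite{leb}, consisting of the lines $[p]\subset\C\otimes T^*M$ with $\la p,p\ra=0$ and $\la p,\bar p\ra\neq0$. Each world-sheet lifts to $N$ by $[\theta]$. The next proposition adapts the Lempert--LeBrun construction, with a complete integral of the Hamilton--Jacobi equation in place of analyticity.

\begin{propn}\label{complete}
Let $S(x,z)$ be smooth on an open subset of $M\times\C^m$ and holomorphic in $z$. Suppose that $(x,z)\mapsto[d_xS]$ is a diffeomorphism onto an open set $N'\subset N$. Then the world-sheets which lift into $N'$ form a weakly integrable open subset of $\cS_{M,B}$.
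\end{propn}
\begin{proof}
Put $y=\p S/\p z$ and $F=(S,z,y):N'\to\C^{2m+1}$. The contact form $\vartheta=dS-y\cdot dz$ pulls back to $d_xS$. The covectors $d_xS,d_xy^1,\dots,d_xy^m$ are independent and orthogonal to $d_xS$, so their common kernel is spanned by $\operatorname{grad}_xS$. On a lifted sheet $\Sg$ this vector is normal, and so the $d_xy^j$ restrict to a basis of $\C\otimes T^*\Sg$. It follows that $F|_\Sg$ is a totally real immersion with $F^*\vartheta=0$. If $\Lambda$ is the complex span of its tangent space, then
$$\Xi(\xi)=\big(\vartheta(\xi),\,F^*(\xi\hook d\vartheta)\big)$$
identifies $\C^{2m+1}/\Lambda$ with $\C\otimes(\R\oplus T^*\Sg)$.

Extend the immersion slightly past $\p\Sg$, and then to a local diffeomorphism from a tubular neighborhood $\cal T$ into $\C^{2m+1}$. This makes $\cal T$ a complex manifold, into which $F$ lifts on all nearby sheets. A holomorphic $m$-form $\beta$ near $\Sg\subset\cal T$ defines a function $f=\int F^*\beta$. If $\dot F$ is the variation of $F$ induced by $v\in T\cS$, then
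\begin{equation}\label{df}
df(v)=\int_\Sg F^*(\dot F\hook d\beta)+\int_{\p\Sg}F^*(\dot F\hook\beta).
\end{equation}
Differentiating $F^*\vartheta=0$ gives $\Xi(\dot F)=(\phi,-d\phi)$, where $\phi=d_xS(v)$ is complex-linear in $v$. The first integral depends only on $\dot F$ modulo $\Lambda$, so it is complex-linear in $v$. On $\p\Sg$ the point $x$ is fixed, so $\dot F=\dot z\cdot\p_zF$ and $\dot z\cdot d_xy=-d\phi$. The second integral is therefore complex-linear too. The same holds at nearby sheets, and $f$ is holomorphic.

Choose a real sub-bundle which $\Xi$ maps isomorphically onto $\R\oplus T^*\Sg$, and use it to thicken $\Sg$ to a totally real $Y\subset\cal T$ of dimension $2m+1$. Then $\dot F$ may be regarded as a section of $\C\otimes TY$, and (\ref{df}) involves only $\beta|_Y$ and its first derivatives. Smooth functions on a totally real submanifold are, on compact subsets, $C^1$ limits of functions holomorphic nearby \cite{rs}. Applying this to coefficients, we can make $\beta|_Y$ approximate any smooth $m$-form on $Y$.

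If $v\neq0$, then $\dot F\notin\Lambda$ at some interior point. Near that point, choose a compactly supported complex function $h$ on $Y$ with $h|_\Sg=0$ and with $dh(\dot F)\geq0$ not identically zero. Choose an $m$-form $\gamma$ which is positive on $\Sg$. The expression (\ref{df}) is positive for $h\gamma$, and hence is non-zero for some holomorphic $\beta$.
\end{proof}

\begin{thm}\label{examples}
Let $h(r)=1$ for $r\leq0$, and $h(r)=1+e^{-1/r}$ for $r>0$. For each of the metrics
$$-dt^2+dr^2+h^2dx_1^2\ \mbox{ on }\R^3,\qquad 2\,dr\,dt+h^2dx_1^2-dx_2^2\ \mbox{ on }\R^4,$$
the space $\cS_{M,B}$ is weakly integrable for every $B$. Neither conformal structure is real-analytic in any chart about a point with $r=0$.
\end{thm}
\begin{proof}
For the first metric, a null covector with $p_1=0$ or $p_r=0$ is a multiple of a real one. On $N$ we may therefore normalize $p_1=1$. Setting $z=p_t$, we find that $N$ has two components, given by
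$$h^{-2}-z^2\notin(-\infty,0],\qquad p_r=\pm i\sqrt{h^{-2}-z^2}.$$
Since $h(r')\leq h(r)$ for $r'$ between $0$ and $r$, the function
$$S=zt+x_1\pm i\int_0^r\sqrt{h(r')^{-2}-z^2}\,dr'$$
is defined on the whole of each component. Proposition \ref{complete} thus applies to each component of any world-sheet.

For the second metric, a null covector with $p_t=0$ has $p_1=\pm hp_2$, and so $\la p,\bar p\ra=0$. We may therefore normalize $p_t=1$ on all of $N$, and take
$$S=t+z_1x_1+z_2x_2-\tfrac12\int_0^r\big(h(r')^{-2}z_1^2-z_2^2\big)\,dr'.$$

Both metrics are flat for $r<0$. The first is conformally flat only where the Gauss curvature $-h''/h$ of its surface factor is locally constant. The second is a plane wave whose Weyl tensor is non-zero wherever $h''\neq0$. So near a point with $r=0$, the Cotton tensor, respectively the Weyl tensor, vanishes on an open set but not identically. This excludes analyticity.
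\end{proof}

The same argument applies to the Lorentzian plane wave $2\,dr\,dt+h^2dx_1^2+dx_2^2$. There it gives weak integrability on the open set of world-sheets nowhere tangent to $\p/\p t$.

\section{Holomorphic Curves}

We now look for constraints which a semiconformal function imposes on a sheet, on a normal field, and on the metric. Fix a chart onto $\R^n$ and a point $x_0$ in it.

\begin{defn}
A {\em $k$-solution at $x_0$} is a semiconformal function $\zeta$ on the ball of radius $1/k$ about $x_0$ such that
$$\zeta(x_0)=0,\qquad\|\zeta\|_{C^{3,1}}\leq k,\qquad|c|\geq1/k,\qquad|\Theta(x_0)|\geq1/k.$$
\end{defn}

By the Arzel\`a--Ascoli theorem, $k$-solutions for convergent sequences of metrics and of points have a subsequence converging in $C^3$ to a $k$-solution.

Let $p_0$ be a null covector at $x_0$ with $\la p_0,\bar p_0\ra\neq0$. After an affine change, we have coordinates $x=(s,w)$ centered at $x_0$ with $dw=p_0$ and $\la ds^j,dw\ra=0$ at $x_0$. We call these {\em adapted}. Write covectors as $p=\sum p_jds^j+p_wdw+p_{\bar w}d\bar w$, and let
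$$H=\tfrac12\la p,p\ra,\qquad{\cal X}=H_p\cdot\p_x-H_x\cdot\p_p .$$
At $(0,p_0)$, the field $H_p\cdot\p_x$ is a non-zero multiple of $\p_{\bar w}$. So ${\cal X}A=0$ can be solved uniquely, by recursion in powers of $\bar w$, as a formal series in $s,w,\bar w$ with given values on $\bar w=0$. Truncating at degree $K\geq2$, we obtain functions
\begin{equation}\label{integrals}
Z^j\equiv s^j,\qquad Q\equiv w,\qquad P_0\equiv p_w,\qquad P_1\equiv p_1\pmod{\bar w},
\end{equation}
polynomial in $x$ and holomorphic in $p$ near $p_0$, each satisfying ${\cal X}A=O(|x|^K)$. The $Z^j$ and $Q$ are homogeneous of degree 0 in $p$, and $P_0,P_1$ are homogeneous of degree 1. The equation at $(0,p_0)$ shows that $(Z^j-s^j)/\bar w$ and $(Q-w)/\bar w$ vanish there.

Given a function $\zeta$ with $d\zeta(0)=p_0$, we regard these as functions of $x$ by substituting $p=d\zeta$. With $X=\operatorname{grad}\zeta$ and $e=H(x,d\zeta)$, the chain rule gives, for each $A$ in (\ref{integrals}),
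\begin{equation}\label{transport}
X\zeta=2e,\qquad XA=A_p\cdot\p_xe+O(|x|^K).
\end{equation}
Write $dZ=dZ^1\wedge\dots\wedge dZ^m$ and $\psi_0=iZ^1-\sum(Z^j)^2$.

\begin{lem}\label{moment}
Let $\zeta$ be a $k$-solution at $x_0$ for a metric which agrees with $g$ near $x_0$. Suppose that $d\zeta(x_0)=p_0$ and $\ell:=\Theta s^1(x_0)>0$.
\begin{itemize}
\item[(a)] There is a quadratic polynomial $\psi$ in $Z$ and $\zeta$, with linear part $iZ^1$ and equal to $\psi_0$ when $\zeta=0$, such that $\re\psi\leq-c_0|x|^2$ for $|x|\leq2r$.
\item[(b)] If $\zeta$ is a $k$-solution for $g$ itself, then for each $A$ in (\ref{integrals}),
$$I_\tau(A):=\int_{\zeta=0}\chi(x/r)\,e^{\tau\psi_0}A\,dZ=O(\tau^{-K/2})\qquad(\tau\to\infty).$$
\end{itemize}
The positive constants $r,c_0$ and all bounds depend only on $g$, $k$, $K$, a positive lower bound for $\ell$, and bounds for the affine change of coordinates and its inverse.
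\end{lem}
\begin{proof}
We have $\zeta=w+O(|x|^2)$, $Z^j=s^j+O(|x|^2)$, and
$$Z^1=s^1+\bar w(\alpha w+\beta\bar w+\gamma\cdot s)+O(|x|^3),$$
with bounded coefficients and uniform remainders. Since $e=0$ near $x_0$, equation (\ref{transport}) and Lemma \ref{basic}(b) give $\im\alpha=\ell$. Hence $\psi=\psi_0+i\zeta(\bar\beta\zeta+\bar\gamma\cdot Z)$ has real part $-\ell|w|^2-|s|^2+O(|x|^3)$. This proves (a).

In (b) we have $e\equiv0$. By (\ref{transport}), the contraction of the $n$-form $dA\wedge dZ\wedge d\zeta$ with the non-vanishing field $X$ is $O(|x|^K)$, and hence so is the form itself. Also $d\psi\wedge dZ\wedge d\zeta=0$. The Cauchy--Pompeiu formula therefore gives, with $\chi=\chi(x/r)$,
$$\pm2\pi i\,I_\tau(A)=\int e^{\tau\psi}\,(A\,d\chi+\chi\,dA)\wedge dZ\wedge\frac{d\zeta}{\zeta}.$$
The term in $d\chi$ is exponentially small. For the other, $|x|^Ke^{-c_0\tau|x|^2}=O(\tau^{-K/2})$, and the integral of $1/|\zeta|$ is uniformly bounded.
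\end{proof}

In the following proofs, $\eta\geq0$ is a non-zero test function on $\R^m$ or $\R^n$ which vanishes near the origin, and
$$\eta_\delta=\delta^q\,\eta(\,\cdot\,/\delta),\qquad\tau=\delta^{-1/2},\qquad K>4(q+n).$$
For any $C^\infty$ neighborhood of zero, we can fix $q\geq3$ so that it contains $\eta_\delta$ for all small $\delta$. On the support of $\eta_\delta$, we have $e^{\tau\psi}\to1$ uniformly as $\delta\to0$.

\begin{thm}\label{curves}
Let $g$ be any smooth metric, and let $B$ be arbitrary.
\begin{itemize}
\item[(a)] For every $\Sg\in\cS$, the velocities of holomorphic discs through $\Sg$ form a meagre subset of $T_\Sg\cS$.
\item[(b)] If $n\geq4$, the sheets which lie on some immersed holomorphic disc form a meagre subset of $\cS$.
\end{itemize}
\end{thm}
\begin{proof}
(a) Fix an interior point $x_0\in\Sg$. The conditions $v(x_0)\neq0$ and $\omega_{p_v}(x_0)\neq0$ define a dense open set of vectors $v$. Let $T_k$ be the closed set of those $v$ for which some $k$-solution at $x_0$ vanishes on $\Sg$ and has $d\zeta=p_v$ there. By Lemma \ref{basic}(a), every velocity in the dense open set lies in some $T_k$.

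Suppose $v$ is an interior point of $T_k$. Choose adapted coordinates for $p_0=p_v(x_0)$ with $\ell>0$. For suitable $q$ and small $\delta$, the vector $v_\delta=v/(1+\eta_\delta(s))$ also lies in $T_k$. It agrees with $v$ near $x_0$, so it has the same $p_0$ and $\ell$. Since $p_{v_\delta}=(1+\eta_\delta)p_v$, replacing $v$ by $v_\delta$ leaves $Z|_\Sg$ unchanged and multiplies $P_0|_\Sg$ by $1+\eta_\delta$. Subtracting the two estimates for $I_\tau(P_0)$ gives
$$\int_\Sg\eta_\delta\,e^{\tau\psi_0}P_0\,dZ=O(\delta^{K/4}).$$
The left side has modulus $\delta^{q+m}(\int\eta+o(1))$, a contradiction. So each $T_k$ is nowhere dense.

(b) Meagreness is a local property, so we work in one chart of $\cS$, where sheets are sections of the normal bundle of a fixed sheet. Let $s_0$ run over a countable dense subset of the interior of that sheet. For each $s_0$, fix bundle coordinates near it, and let $x_0$ be the point of $\Sg$ over $s_0$.

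By the Ricci equation, the normal curvature at $x_0$ is the commutator of two shape operators plus a term depending only on the tangent plane. Since $m\geq2$, it is a non-constant polynomial in the second derivatives of $\Sg$. For generic $\Sg$, the normal curvature is thus non-zero on a dense set, and no $\omega_p$ can vanish on an open set. If such a $\Sg$ lies on a disc with velocity $v\neq0$, then $v(x_0)\neq0$ and $\omega_{p_v}(x_0)\neq0$ for some $s_0$. Hence $\Sg$ lies in one of the closed sets $T_k(s_0)$, consisting of the sheets on which some $k$-solution at $x_0$, normalized by $d\zeta(x_0)=\theta$, vanishes.

Suppose $\Sg$ is an interior point of $T_k(s_0)$. In adapted coordinates it is a graph $w=u(s)=O(|s|^2)$. For suitable $q$ and small $\delta$, the graph of $u+\eta_\delta$ has a $k$-solution $\zeta_\delta$. Along a sequence $\delta\to0$, these converge in $C^3$ to a $k$-solution $\zeta_0$ for $\Sg$. After a linear change of $s$, we have $\ell>0$ for $\zeta_0$, and so $\ell$ is bounded below along a tail of the sequence. Lemma \ref{moment} gives $I_\tau(Q)=O(\delta^{K/4})$ for both graphs.

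As $Q$ and $Z$ have degree 0, we may evaluate them at $p=\theta$. This defines $I_\tau(Q)$ on each graph $u+t\eta_\delta$, $0\leq t\leq1$. Since $\psi_0$ is a function of $Z$, Stokes' theorem gives
$$\frac{d}{dt}I_\tau(Q)=\pm\int e^{\tau\psi_0}\det\frac{\p(Q,Z)}{\p(t,s)}\,ds .$$
The integrand vanishes off the support of $\eta_\delta$. On that support,
$$w=O(\delta^2),\quad\p_sw=O(\delta),\quad p-p_0=O(\delta),\quad\p_sp=O(1),\quad\p_tp=O(\delta^{q-1}).$$
Recall that $Z^j-s^j$ and $Q-w$ are products of $\bar w$ with functions vanishing at $(0,p_0)$. It follows that
$$\p_tQ=\eta_\delta+O(\delta^{q+1}),\quad\p_tZ=O(\delta^{q+1}),\quad\p_sQ=O(\delta),\quad\p_sZ=\mathrm{Id}+O(\delta).$$
The determinant is thus $\eta_\delta+O(\delta^{q+1})$. So the two values of $I_\tau(Q)$ differ by $\pm\delta^{q+m}(\int\eta+o(1))$, again a contradiction.
\end{proof}

\begin{cor}
For every smooth metric, no non-empty open subset of $\cS$ is biholomorphic to an open subset of a complex locally convex space.
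\end{cor}
\begin{proof}
In such an open set, every vector is the velocity of an affine disc.
\end{proof}

The restriction $n\geq4$ in Theorem \ref{curves}(b) cannot be dropped.

\begin{propn}
In Euclidean $\R^3$, every world-sheet lies on an immersed holomorphic disc.
\end{propn}
\begin{proof}
Let $\gamma(s)$ be a unit-speed arc of the sheet, let $T=\gamma'$, and let $v\neq0$ be a real test function on the arc. Identify the normal planes with $\C$ by normal parallel transport. Let $A$ be a normal field with $(A')^\perp=\frac12v'T'$, and set
$$Y=1/\bar\zeta+A-\tfrac12v'T,\qquad\gamma_\zeta=\gamma+vY/|Y|^2 .$$
Then $\gamma_\zeta=\gamma+v\zeta+O(|\zeta|^2)$ is smooth across $\zeta=0$, and $Y'$ is a multiple of $T$. If $R$ is the reflection in $Y^\perp$, then $d(Y/|Y|^2)=R\,dY/|Y|^2$ and $RT=T+v'Y/|Y|^2$. Hence
$$R\gamma_\zeta'=T+vY'/|Y|^2,\qquad R\,d_\zeta\gamma_\zeta=v\,d(1/\bar\zeta)/|Y|^2 .$$
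Where $v\neq0$, the $\zeta$-derivative therefore maps $\C$ conformally onto the normal plane of $\gamma_\zeta$. It preserves orientation, by continuity from $\zeta=0$. Where $v=0$, it vanishes.
\end{proof}

Finally, for a generic metric even the exceptional curves disappear.

\begin{thm}\label{nocurve}
A generic metric admits no smooth semiconformal function on any non-empty open subset of $M$. Consequently, for every $B$, all holomorphic discs in $\cS_{M,B}$ are constant.
\end{thm}
\begin{proof}
Let $x_0$ run over a countable dense subset of $M$, with a chart centered at each such point.

Suppose first that $\Theta\equiv0$. The real and imaginary parts of $L$ then commute, so near some $x_0$ there are coordinates $(s,\zeta)$ with $L=\p_{\bar\zeta}$. In these, $g=h\,|d\zeta|^2+\sum g_{jl}\,ds^jds^l$. The $d$-jet of $g$ at $x_0$ is thus a smooth function of the $(d+1)$-jets of $n$ coordinates and the $d$-jets of $1+m(m+1)/2$ coefficients. But
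$$n+1+\tfrac12m(m+1)=\tfrac12n(n+1)-m .$$
So for large $d$, these data have smaller dimension than the space of $d$-jets of metrics, and their image is meagre. The map taking a metric to its $d$-jet is continuous and open. These metrics therefore form a meagre set.

Otherwise, $\Theta(x_0)\neq0$ for some $x_0$. Then, for some $k$ and some constant symmetric tensor $\beta$ with rational entries, $g$ has a $k$-solution at $x_0$ with $|\beta(d\zeta,d\zeta)|\geq1/k$ at $x_0$. For fixed $x_0,k,\beta$, such metrics form a closed set. Suppose $g$ is an interior point of it. For suitable $q$ and small $\delta$, the metric with inverse $g^{-1}-2\eta_\delta(x)\beta$ then has such a $k$-solution $\zeta$.

The covectors $p_0=d\zeta(x_0)$ and the vectors $\Theta(x_0)$ depend on $\delta$, but stay in compact sets on which $\la p_0,\bar p_0\ra$ and $\Theta$ are non-zero. We may thus choose adapted coordinates for which Lemma \ref{moment}(a) holds uniformly in $\delta$. We form $H$, $X$ and the functions (\ref{integrals}) using $g$. Then
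$$e=\eta_\delta\,\beta(d\zeta,d\zeta)=O(\delta^q),\qquad de=O(\delta^{q-1}),$$
and both are supported in a ball $D=\{|x|\leq C\delta\}$. By (\ref{integrals}) and (\ref{transport}), each of $X\zeta$, $XZ^j$ and $XP_1-\p_1e$ is $O(\delta^q{\bf 1}_D+|x|^K)$. Expand $dP_1$ in the coframe $d\bar w,dZ^j,d\zeta$, and evaluate on $X$ to find the coefficient of $d\bar w$. This gives
$$dP_1\wedge dZ\wedge d\zeta=\big(\gamma\,\p_1e+O(\delta^q{\bf 1}_D+|x|^K)\big)\,dx,$$
where $\gamma\,dx=(X\bar w)^{-1}d\bar w\wedge dZ\wedge d\zeta$. Since $\gamma$ is uniformly Lipschitz, we may replace it by $\gamma(0)$, which is bounded away from zero.

Stokes' theorem, applied to $\chi(x/r)e^{\tau\psi}P_1\,dZ\wedge d\zeta$, shows that the integral of $\chi(x/r)e^{\tau\psi}dP_1\wedge dZ\wedge d\zeta$ is exponentially small in $\tau$. Hence
$$\int e^{\tau\psi}\,\p_1e\;dx=O(\delta^{q+n}+\delta^{K/4})=O(\delta^{q+n}).$$
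On the other hand, $\p_1\psi=i+O(|x|)$, so integration by parts gives
$$\int e^{\tau\psi}\,\p_1e\;dx=-i\tau\,\big(\beta(p_0,p_0)+o(1)\big)\int\eta_\delta\,dx .$$
The modulus of this is at least a fixed positive multiple of $\tau\delta^{q+n}$. As $\tau\to\infty$, we have a contradiction, and the first assertion follows.

A non-constant holomorphic disc has non-zero velocity somewhere, and so yields a semiconformal function. This proves the second assertion.
\end{proof}

\end{document}
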